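\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand{\ct}[1]{\llbracket #1 \rrbracket}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\brac}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\title{Laurent polynomials, Eulerian numbers, and parabolic fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f(z)=z^{-m}+a_{-m+1}z^{-m+1}+\cdots+a_{n-1}z^{n-1}+z^n$. Sturmfels's conjecture states that one of the first $m+n$ powers of $f$ has a nonzero constant term. Assuming it, Erman, Smith, and V\'arilly-Alvarado showed that the system asking the first $m+n-1$ constant terms to vanish has $\brac{m+n-1}{m-1}$ solutions, counted with multiplicity. We use complex dynamics to prove the conjecture when $\min(m,n)\le 2$, and we show that all solutions are then simple, so that the Eulerian number is an exact count. For arbitrary $m$ and $n$, we prove that one of the first $\binom{m+n}{2}+1$ powers has a nonzero constant term. We also prove the conjecture and the refined count for sufficiently sparse Laurent polynomials.
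\end{abstract}

\maketitle

\section{Introduction}

Let $m$ and $n$ be positive integers, and put $N=m+n$. We say that a complex Laurent polynomial $f(z)=a_{-m}z^{-m}+\cdots+a_nz^n$ has \emph{type $(m,n)$} if $a_{-m}a_n\ne0$, and that it is \emph{doubly monic} if $a_{-m}=a_n=1$. We write $\ct{f}$ for the constant term of $f$. By a theorem of Duistermaat and van der Kallen \cite{DK}, the number
\[\nu(f)=\min\{k\ge1 \mid \ct{f^k}\ne0\}\]
is finite. Sturmfels's conjecture (see \cite[\S2.5]{Sturmfels} and \cite[Conjecture 1]{ESV}) is that $\nu(f)\le N$.

The extremal doubly monic Laurent polynomials are the zeros of the ideal
\[I_{m,n}=\langle \ct{f^1},\ct{f^2},\dots,\ct{f^{N-1}}\rangle\subset\CC[a_{-m+1},\dots,a_{n-1}].\]
Erman, Smith, and V\'arilly-Alvarado \cite{ESV} proved that if the conjecture holds, then the degree of $I_{m,n}$ is the Eulerian number $\brac{N-1}{m-1}$, the number of permutations in $S_{N-1}$ with $m-1$ descents. Liu \cite{Liu} explained this by identifying the expected number of zeros with the volume of a hypersimplex. Neither argument shows that the zeros are finite in number, or that they are distinct. Our main theorem establishes both when one of the two poles of $f$ has order at most two.

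\begin{thm}\label{thm-main}
Suppose that $\min(m,n)\le2$.
\begin{enumerate}
\item[(a)] If $f$ has type $(m,n)$, then $\nu(f)$ is at most the number of distinct zeros of $f$ in $\CC^\times$. In particular, $\nu(f)\le N$.
\item[(b)] The ideal $I_{m,n}$ is radical, and exactly $\brac{N-1}{m-1}$ doubly monic Laurent polynomials of type $(m,n)$ satisfy $\ct{f^1}=\cdots=\ct{f^{N-1}}=0$.
\end{enumerate}
\end{thm}

The case $\min(m,n)=1$ is elementary. When $\min(m,n)=2$, the count is $2^{N-1}-N$, and to our knowledge the conjecture was open.

We do not prove the conjecture when $m,n\ge3$, but we obtain a quadratic bound for every type.

\begin{thm}\label{thm-bound}
If $f$ has type $(m,n)$, then $\nu(f)\le\binom N2+1$.
\end{thm}

The closest earlier result that we know is Pakovich's bound for the Laurent polynomial moment problem \cite[\S7]{Pakovich}. It is governed by the degree of an algebraic function, which in our setting can be as large as $\binom Nm$.

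Both \cite{ESV} and \cite{Liu} also give an expected count of the solutions of the form $z^{-m}g(z^d)$. In Section~\ref{sec-sparse} we prove that this count is exact when $\min(m,n)\le2$. We also prove it, along with Sturmfels's conjecture for such Laurent polynomials, for any fixed $m$ and $\deg g$ and all but finitely many $d$ prime to $m$.

The observation behind Theorem~\ref{thm-main} is that when $m=2$, the number $\nu(f)$ counts the cycles of petals at a parabolic fixed point of the rational map $-1/(zf(z))$. Part (a) then follows from Fatou's theorem on critical points. For part (b) we use Thurston's contraction principle \cite{DH}, following Epstein's extension of it to quadratic differentials with higher order poles \cite{Epstein}. The proof of Theorem~\ref{thm-bound} estimates the divisor of a Wronskian, which is the method that Batenkov and Binyamini \cite{BB} used to get a quadratic bound for moments of a polynomial along a segment.

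\section{Preliminaries}

This section collects a formula for the generating function of the constant terms, a criterion for the expected count to be attained, and some facts about quadratic differentials. Note that $\nu(f)$ does not change if $f(z)$ is replaced by $\lambda f(\mu z)$ with $\lambda,\mu\in\CC^\times$, or by $f(1/z)$. We may therefore assume that $f$ is doubly monic, or exchange $m$ and $n$, whenever convenient.

\subsection{The small roots}

For large $|w|$, the equation $f(z)=w$ has $N$ simple roots, of which $m$ are close to $0$ and $n$ are close to $\infty$. Call the small ones $z_1(w),\dots,z_m(w)$. The following formula is classical.

\begin{lem}\label{lem-roots}
For large $|w|$,
\[\sum_{i=1}^m\frac{z_i'}{z_i}=-\sum_{k\ge0}\frac{\ct{f^k}}{w^{k+1}}
\qquad\text{and}\qquad
z_1\cdots z_m=(-1)^{m-1}\frac{a_{-m}}{w}\exp\sum_{k\ge1}\frac{\ct{f^k}}{kw^k}.\]
\end{lem}
\begin{proof}
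Expanding in powers of $1/w$ and then taking residues, we find
\[\sum_{k\ge0}\frac{\ct{f^k}}{w^{k+1}}=\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{z(w-f(z))}=-\sum_{i=1}^m\frac1{z_if'(z_i)}=-\sum_{i=1}^m\frac{z_i'}{z_i}.\]
Integrating gives the second formula up to a constant factor. That factor is determined because the $z_i$ are asymptotic to the $m$ roots of $z^m=a_{-m}/w$.
\end{proof}

\subsection{Bernstein's theorem}\label{sec-bernstein}

For a Laurent polynomial $P$ in $e$ variables and $u\in\RR^e$, let $\init_uP$ be the sum of the terms of $P$ whose exponent vector $a$ maximizes $u\cdot a$.

\begin{thm}[{\cite[Theorem B]{Bernstein}}]\label{thm-bernstein}
Let $P_1,\dots,P_e$ be Laurent polynomials in $e$ variables. Suppose that for every $u\ne0$, the forms $\init_uP_1,\dots,\init_uP_e$ have no common zero in $(\CC^\times)^e$. Then $P_1,\dots,P_e$ have finitely many common zeros in $(\CC^\times)^e$, and their number, with multiplicity, is the mixed volume of the Newton polytopes.
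\end{thm}

Let $N=de$. A Laurent polynomial of type $(m,n)$ is \emph{$d$-sparse} if it equals $z^{-m}g(z^d)$ for a polynomial $g$, necessarily of degree $e$. Let $\brac{N-1}{m-1}_d$ be the number of circular permutations of $\{0,\dots,N-1\}$ that have $m$ cyclic descents and are preserved by adding $e$ modulo $N$ to every entry. This is the Eulerian number if $d=1$, and it is zero if $\gcd(m,d)>1$ \cite[\S4]{Liu}.

Suppose that $\gcd(m,d)=1$. For $d$-sparse $f$, we then have $\ct{f^k}=0$ unless $d\mid k$. Write
\[g(y)=1+g_1y+\cdots+g_ey^e=\prod_{i=1}^e(1+r_iy).\]
Setting $g_e=1$, the doubly monic $d$-sparse zeros of $I_{m,n}$ are cut out by
\[I^{(d)}_{m,n}=\langle\ct{f^d},\ct{f^{2d}},\dots,\ct{f^{(e-1)d}}\rangle\subset\CC[g_1,\dots,g_{e-1}].\]
Let $P_k(r)=\ct{f^{dk}}$, which is the coefficient of $y^{mk}$ in $g(y)^{dk}$. Its Newton polytope is $k\Delta$, where
\[\Delta=\{x\in[0,d]^e\mid x_1+\cdots+x_e=m\}.\]
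Building on Stanley's computation \cite{Stanley} of the volume of the hypersimplex, Liu \cite[\S\S3--4]{Liu} showed that $\Delta$ has normalized volume $\brac{N-1}{m-1}_d$, and that the system
\begin{equation}\label{eq-system}
P_1=\cdots=P_{e-1}=r_1\cdots r_e-1=0
\end{equation}
has mixed volume $e!\,\brac{N-1}{m-1}_d$.

The next proposition isolates the instances of the conjecture that are needed to attain this number. For $d=1$ it is implicit in \cite{ESV}.

\begin{prop}\label{prop-count}
Let $d\mid N$ and $\gcd(m,d)=1$. Suppose that $\nu(\tilde f)\le m'+n'$ for every $d$-sparse $\tilde f$ of a type $(m',n')\ne(m,n)$ with $m'\le m$, $n'\le n$, and $m'\equiv m\pmod d$. Then $I^{(d)}_{m,n}$ is zero-dimensional of degree $\brac{N-1}{m-1}_d$.
\end{prop}
\begin{proof}
The case $e=1$ is trivial, so let $e\ge2$. We check the hypothesis of Theorem~\ref{thm-bernstein} for \eqref{eq-system}. If $\sum u_i\ne0$, then the initial form of $r_1\cdots r_e-1$ is a monomial. We may thus assume that the $u_i$ are not all equal. Choose $\theta$ so that the sets $A=\{i\mid u_i>\theta\}$ and $B=\{i\mid u_i=\theta\}$ satisfy $d|A|<m\le d(|A|+|B|)$. Then $|B|\le e-1$. Put $m'=m-d|A|$ and $n'=d|B|-m'$.

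The exponent vectors of $P_k$ that maximize $u\cdot a$ are those with $a_i=dk$ for $i\in A$ and $a_i=0$ for $i\notin A\cup B$. Hence
\[\init_uP_k=\ct{\tilde f^{dk}}\prod_{i\in A}r_i^{dk},\qquad\text{where }\tilde f=z^{-m'}\prod_{i\in B}(1+r_iz^d).\]
If $n'=0$, this is a monomial. Otherwise, at every point of $(\CC^\times)^e$, the Laurent polynomial $\tilde f$ has type $(m',n')$ and is covered by our assumption. Then $\nu(\tilde f)$ is a multiple of $d$ not exceeding $d|B|$, so $\init_uP_k\ne0$ at that point for some $k\le e-1$.

It follows that \eqref{eq-system} has $e!\,\brac{N-1}{m-1}_d$ solutions with multiplicity. The map $r\mapsto(g_1,\dots,g_{e-1})$ on the torus $r_1\cdots r_e=1$ is finite and flat of degree $e!$, which gives the result.
\end{proof}

\subsection{Quadratic differentials}

Let $R\colon\PP^1\to\PP^1$ be a nonconstant rational map. The \emph{pushforward} of a meromorphic $1$-form or quadratic differential $\eta$ is $R_*\eta=\sum_SS^*\eta$, where $S$ runs over the local inverse branches of $R$. It is again meromorphic. If a $1$-form is holomorphic at a point $x$, then the branches tending to $x$ together make a contribution that is holomorphic at $R(x)$, even when $x$ is critical.

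A quadratic differential $Q=\phi(z)\,dz^2$ defines an area form $|Q|=|\phi(z)|\,|dz|^2$, which is integrable near a simple pole. Putting $R_*|Q|=\sum_S|S^*Q|$, we have
\begin{equation}\label{eq-push}
|R_*Q|\le R_*|Q|\qquad\text{and}\qquad\int_XR_*|Q|=\int_{R^{-1}(X)}|Q|
\end{equation}
for every measurable set $X$.

\section{Proof of the main theorem}

Until the proof of part (b), let $m=2$ and $a_{-2}=1$. Near $0$, the function $\xi=f(z)^{-1/2}=z+O(z^2)$ is a coordinate, and $\xi\mapsto-\xi$ defines a local involution $\sigma$ with $f\circ\sigma=f$. We compare $\sigma$ with the rational map
\[R(z)=-\frac1{zf(z)}=\frac{-z}{1+a_{-1}z+\cdots+a_nz^N}.\]
This map has degree $N\ge3$, and it satisfies $R'(0)=-1$ and $R^{-1}(0)=\{0,\infty\}$. The two small roots over $w=f(z)$ are $z$ and $\sigma(z)$, so Lemma~\ref{lem-roots} gives
\begin{equation}\label{eq-sigma}
\sigma(z)=R(z)\exp\sum_{k\ge1}\frac{\ct{f^k}}{k\,f(z)^k}.
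\end{equation}
Thus the more constant terms vanish, the closer $R$ is to being an involution.

We will use Fatou's theorem in the following form \cite[\S10]{Milnor}. A rational map of degree at least two with expansion $z+bz^{j+1}+\cdots$ at $0$, where $b\ne0$, has $j$ disjoint immediate basins at $0$, one for each attracting direction. Each of them contains a critical point, and orbits in these basins converge to $0$ without reaching it.

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $\nu=\nu(f)$, and let $s$ be the number of distinct zeros of $f$. First take $m=2$. By \eqref{eq-sigma}, we have $R=\sigma\cdot(1-cz^{2\nu}+\cdots)$ with $c=\ct{f^\nu}/\nu\ne0$. Since $\sigma$ is an involution,
\[R(R(z))=z-2cz^{2\nu+1}+\cdots.\]
So $R\circ R$ has $2\nu$ immediate basins at $0$. As $R'(0)=-1$, the map $R$ exchanges them in $\nu$ pairs, and by Fatou's theorem each pair contains a critical point of $R$.

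These $\nu$ critical points are neither zeros nor poles of $R$, since $R(\infty)=R(0)=0$. They are therefore zeros of $dR/R$. This form has $s+2$ simple poles, at $0$, at $\infty$, and at the zeros of $f$. Hence it has $s$ zeros, and $\nu\le s$.

Now let $m=1$, $a_{-1}=1$, and $g=zf$. Setting $a_j=0$ for $j>n$, we have
\begin{equation}\label{eq-triangular}
\ct{f^k}\in ka_{k-1}+\langle a_0,\dots,a_{k-2}\rangle.
\end{equation}
It follows that $g-1$ vanishes to order $\nu$ at $0$, so $g'/g$ vanishes to order $\nu-1$. The numerator of $g'/g$ has degree $s-1$, so again $\nu\le s$.
\end{proof}

The simplicity of the solutions will come from an infinitesimal version of this argument.

\begin{prop}\label{prop-transverse}
Let $f$ have type $(2,n)$ with $a_{-2}=1$, and suppose that $\ct{f^1}=\cdots=\ct{f^K}=0$. If $F$ is a polynomial of degree less than $K$ such that $\ct{z^jF(f)}=0$ for $-1\le j\le n$, then $F=0$.
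\end{prop}
\begin{proof}
Suppose that $F\ne0$. We will construct a quadratic differential fixed by $R_*$, and then show that it cannot exist.

Since $fF(f)$ is a linear combination of $f^1,\dots,f^K$, its constant term is zero. Together with the hypothesis, this gives $\ct{z^{-2}F(f)}=0$. So $F(f)$ has no term $z^i$ with $-n\le i\le2$, and we can write
\[F(f)=F_-+F_+,\qquad F_-\in z^{-n-1}\CC[z^{-1}],\quad F_+\in z^3\CC[z].\]
Then $fF_-\in z^{-1}\CC[z^{-1}]$, and $fF_-=fF(f)+O(z)$ at $0$. In particular $F_-\ne0$, because $fF(f)$ has a pole at $0$. Define
\[\alpha=fF_-\,\frac{dz}z,\qquad Q=\alpha\cdot\frac{dR}R=-(f+zf')F_-\,\frac{dz^2}{z^2}.\]
The $1$-form $\alpha$ is holomorphic on $\PP^1\setminus\{0\}$, and $Q$ is a nonzero element of the space
\[\mathcal Q=z^{-1}\CC[z^{-1}]\,\frac{dz^2}{z^2}.\]
Each nonzero element of $\mathcal Q$ has a pole of order at least three at $0$, at most a simple pole at $\infty$, and no other poles. For germs of quadratic differentials at $0$, write $Q_1\equiv Q_2$ if $Q_1-Q_2$ has at most a simple pole. Two elements of $\mathcal Q$ that are equivalent in this sense are equal.

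We claim that $R_*Q=Q$. Let $S$ be the local inverse of $R$ that fixes $0$. The form $R_*\alpha$ is holomorphic on $\PP^1\setminus\{0\}$, so it lies in $z^{-1}\CC[z^{-1}]\,dz/z$. Near $0$, it differs from $S^*\alpha$ by a holomorphic form. Since every inverse branch of $R$ pulls $dR/R$ back to $dz/z$, we have $R_*Q=(R_*\alpha)\cdot dz/z$. Therefore
\begin{equation}\label{eq-local}
R_*Q\in\mathcal Q\qquad\text{and}\qquad R_*Q\equiv S^*Q.
\end{equation}

Next consider the germ
\[\omega=fF(f)\,\frac{dz}z\cdot\frac{d\sigma}\sigma,\]
which satisfies $\sigma^*\omega=\omega$. We have $fF(f)=O(z^{-2K})$, and \eqref{eq-sigma} gives $\sigma=R\cdot(1+O(z^{2K+2}))$. Hence $Q\equiv\omega$. Moreover, $\tau=\sigma\circ S$ satisfies $\tau(z)=z(1+O(z^{2K+2}))$, so $\tau^*\omega\equiv\omega$. As $S=\sigma\circ\tau$, we obtain
\begin{equation}\label{eq-invariant}
S^*Q\equiv S^*\omega=\tau^*\omega\equiv\omega\equiv Q.
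\end{equation}
The claim follows from \eqref{eq-local} and \eqref{eq-invariant}.

We now compare areas. Let $D_\epsilon$ be the small disk $|\xi|<\epsilon$ around $0$. In the coordinate $\xi$, the map $R$ is $-\xi+O(\xi^{2K+3})$. Hence there is a constant $C$ such that $R(D_{\epsilon'})\subset D_\epsilon$ for $\epsilon'=\epsilon-C\epsilon^{2K+3}$ and all small $\epsilon$. The annulus $D_\epsilon\setminus D_{\epsilon'}$ has Euclidean area $O(\epsilon^{2K+4})$, and the density of $|Q|$ on it is $O(\epsilon^{-2K-2})$. By \eqref{eq-push} and the claim,
\[\int_{\PP^1\setminus D_\epsilon}\bigl(R_*|Q|-|R_*Q|\bigr)\le\int_{\PP^1\setminus D_{\epsilon'}}|Q|-\int_{\PP^1\setminus D_\epsilon}|Q|=O(\epsilon^2),\]
where all the integrals are finite. The integrand on the left is nonnegative. Letting $\epsilon\to0$, we conclude that $R_*|Q|=|R_*Q|$ almost everywhere.

Take a small disk $U$ in a punctured neighborhood of $0$ on which $R$ has $N$ inverse branches $S_1=S,S_2,\dots,S_N$. Equality in the triangle inequality forces each nonzero meromorphic function $S_j^*Q/S^*Q$ to take nonnegative real values on $U$, so each is a positive constant. Hence $Q=R_*Q=\lambda S^*Q$ on $U$ for some $\lambda>1$. By analytic continuation, the same holds for the germs at $0$. Now \eqref{eq-invariant} gives $(\lambda-1)Q\equiv0$, which is impossible because $Q$ has a pole of order at least three.
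\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
By part (a) and Proposition~\ref{prop-count} with $d=1$, the ideal $I_{m,n}$ is zero-dimensional of degree $\brac{N-1}{m-1}$. It remains to show that its zeros are simple, and we may assume that $m\le2$. If $m=1$, then $I_{1,n}=\langle a_0,\dots,a_{n-1}\rangle$ by \eqref{eq-triangular}.

Let $m=2$, and regard $c_k=\ct{f^k}$ as a polynomial in $a_{-1},\dots,a_n$, with $a_{-2}=1$. Then $\partial c_k/\partial a_j=k\ct{z^jf^{k-1}}$. By Proposition~\ref{prop-transverse} with $K=N-1$, the $(N-1)\times N$ matrix of these derivatives has independent rows at each zero of $I_{2,n}$. If $a_j$ is given weight $j+2$, then $c_k$ is homogeneous of degree $2k$. At a zero of $I_{2,n}$, Euler's relation therefore reads
\[\sum_{j=-1}^n(j+2)a_j\frac{\partial c_k}{\partial a_j}=0\qquad(1\le k\le N-1).\]
Since $a_n=1$, the last column of the matrix lies in the span of the others. Deleting it leaves an invertible matrix, which is the Jacobian of the generators of $I_{2,n}$.
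\end{proof}

\begin{ex}
Let $f=z^{-2}+az^{-1}+a_0+bz+cz^2+z^3$. The first four constant terms vanish exactly when $a_0=0$, $c=-ab$, and
\[b^2-a^3b+2a=a^3+3b-3a^2b^2=0.\]
One solution is $z^{-2}+z^3$. For the others, $x=a^2b$ satisfies $3x^2-10x+6=0$, and $a^5=3x(x-1)$. This gives $1+2\cdot5=11=\brac41$ solutions. At each of them $\ct{f^5}=10(1+2a^2b)\ne0$.
\end{ex}

\section{A bound for every type}

We first recall how to compute the order of a Wronskian. Let $V$ be an $\ell$-dimensional space of germs of algebraic functions of $w$ that is stable under analytic continuation along loops. The \emph{exponents} of $V$ at $v\in\CC$ are the orders in $w-v$ of the nonzero elements of $V$, continued to a neighborhood of $v$. At $\infty$ we measure orders in $1/w$.

By diagonalizing the local monodromy and eliminating leading terms, we see that there are $\ell$ distinct exponents $\rho$ at each point, and that the numbers $\exp(2\pi i\rho)$ are the eigenvalues of the local monodromy. If $W$ is the Wronskian with respect to $w$ of a basis of $V$, then
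\begin{equation}\label{eq-wronskian}
\ord_vW=\sum\rho-\binom\ell2\quad(v\in\CC),\qquad\ord_\infty W=\sum\rho+\binom\ell2.
\end{equation}
The monodromy group is finite, so some power of $W$ is a rational function. Hence these orders sum to zero.

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
Let $z_1(w),\dots,z_N(w)$ be all the roots of $f(z)=w$ near some large value of $w$, with the small roots listed first. Their product is constant, so the functions $y_i=z_i'/z_i$ sum to zero. Let $V$ be the span of the $N$ functions $y_i+1/w$, and let $\ell=\dim V\le N$. Then $V$ contains $1/w$ and every $y_i$.

As a representation of the monodromy group, $V$ is a quotient of the permutation representation on the roots. So the fractional parts $\{\rho\}$ of the exponents at a point $v$ form a submultiset of
\[M_v=\bigsqcup_\mu\Bigl\{0,\frac1\mu,\dots,\frac{\mu-1}\mu\Bigr\},\]
where $\mu$ runs over the local degrees of $f$ at the points above $v$.

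Let $v\in\CC$, and put $b_v=\sum_\mu(\mu-1)$. Near $v$, the roots stay away from $0$ and $\infty$, so each $\log z_i$ is a bounded Puiseux series. Thus each $y_i$ has order greater than $-1$. It follows that every nonintegral exponent $\rho$ is at least $\{\rho\}-1$. The integral exponents are at least $0$ if $v\ne0$, and at least $-1$ if $v=0$.

Suppose that $v\ne0$ and that $\beta$ of the exponents are nonintegral. The integral ones are distinct, so their sum is at least $\binom{\ell-\beta}2\ge\binom\ell2-\beta(\ell-1)$. By \eqref{eq-wronskian},
\[\ord_vW\ge-\sum_{\rho\notin\ZZ}(\ell-\{\rho\})\ge-\sum_\mu\sum_{j=1}^{\mu-1}\Bigl(\ell-\frac j\mu\Bigr)=-b_v\Bigl(\ell-\frac12\Bigr).\]
For $v=0$, the same estimate holds with an additional term $-\ell$. The sum of all the $b_v$ is the number of zeros of $z^{m+1}f'(z)$, which is $N$. Therefore
\begin{equation}\label{eq-upper}
\ord_\infty W\le N\Bigl(\ell-\frac12\Bigr)+\ell.
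\end{equation}

At $\infty$, every exponent is at least $1$, because $y_i=O(1/w)$. By Lemma~\ref{lem-roots}, the space $V$ contains
\[y_1+\cdots+y_m+\frac1w=-\sum_{k\ge1}\frac{\ct{f^k}}{w^{k+1}},\]
so one exponent is $\nu(f)+1$. The integer parts of the exponents thus sum to at least $\ell+\nu(f)$. The local degrees above $\infty$ are $m$ and $n$, so the elements of $M_\infty$ sum to $(N-2)/2$. The fractional parts of the exponents omit $N-\ell$ of these elements, each less than $1$. Hence
\[\ord_\infty W\ge\ell+\nu(f)+\frac{N-2}2-(N-\ell)+\binom\ell2.\]
Comparing this with \eqref{eq-upper} gives
\[\nu(f)\le N\ell-\binom{\ell+1}2+1=1+\sum_{j=1}^\ell(N-j)\le\binom N2+1.\qedhere\]
\end{proof}

\section{Refinement}\label{sec-sparse}

We now turn to sparse Laurent polynomials, using the notation of Section~\ref{sec-bernstein}. In the range of Theorem~\ref{thm-main}, the expected count of \cite{ESV,Liu} is exact for every $d$.

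\begin{thm}
If $\min(m,n)\le2$ and $d\mid N$, then exactly $\brac{N-1}{m-1}_d$ zeros of $I_{m,n}$ are $d$-sparse.
\end{thm}
\begin{proof}
Suppose that $\gcd(m,d)=1$. By Theorem~\ref{thm-main}(a) and Proposition~\ref{prop-count}, the ideal $I^{(d)}_{m,n}$ has the stated degree. It defines a closed subscheme of the finite reduced scheme defined by $I_{m,n}$, so its zeros are simple.

Otherwise $\gcd(m,d)=2$, and a $d$-sparse $f$ is a Laurent polynomial in $z^2$. Theorem~\ref{thm-main}(a) then gives $\nu(f)\le N/2<N$, so both numbers are zero.
\end{proof}

When $d$ is large, a $p$-adic argument removes the restriction on the orders of the poles.

\begin{thm}\label{thm-sparse}
Let $N=de$ with $e\ge2$ and $\gcd(m,d)=1$. Suppose that $d$ is divisible by a power $q$ of a prime $p$ with $q\ge me$. Then every $d$-sparse $f$ of type $(m,n)$ satisfies $\nu(f)\le N$, and $I^{(d)}_{m,n}$ is zero-dimensional of degree $\brac{N-1}{m-1}_d=m^{e-1}$. If $p\nmid e$, then $I^{(d)}_{m,n}$ is radical.
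\end{thm}

For fixed $m$ and $e$, such a $q$ exists unless $d$ divides the least common multiple of $1,2,\dots,me-1$.

\begin{proof}
Write $f=z^{-m}g(z^d)$ with $g(y)=\prod_{i=1}^e(1+r_iy)$, and define
\[E(T)=\sum_{k\ge0}E_kT^k=\exp\Bigl(\frac md\sum_{k\ge1}\frac{\ct{f^{dk}}}kT^k\Bigr).\]
Each $E_k$ is a homogeneous symmetric polynomial of degree $mk$ in the $r_i$. For every $K$, the polynomials $E_1,\dots,E_K$ generate the same ideal as $\ct{f^d},\dots,\ct{f^{dK}}$ in $\QQ[g_1,\dots,g_e]$. We will compute $E_1,\dots,E_e$ modulo $p$.

The small roots of $f(z)=w$ satisfy $g(z_i^d)=wz_i^m$, so Lemma~\ref{lem-roots} gives $E(w^{-d})=\prod_{i=1}^mg(z_i^d)$. Fix a value of $w^{-1/m}$, and put $t=(w^{-1/m})^d$. There is one small root with $z=\zeta w^{-1/m}g(z^d)^{1/m}$ for each $m$th root of unity $\zeta$. For this root $z^d=Y(\zeta^dt)$, where $Y(t)$ is the power series determined by $Y=t\,g(Y)^{d/m}$. Since $d$ is prime to $m$, we obtain
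\[E(t^m)=\prod_{\zeta^m=1}g(Y(\zeta t)).\]
This holds for all nonzero complex $r_i$, and hence as an identity of formal power series.

Because $p\nmid m$, the series $g^{1/m}$ and $Y$ have coefficients in $\Lambda=\ZZ_{(p)}[r_1,\dots,r_e]$. The series $g^{d/m}$ is the $q$th power of an element of $1+y\Lambda[[y]]$, so it is congruent to $1$ modulo $(p,y^q)$. Thus $Y\equiv t$ modulo $(p,t^{q+1})$. For any power series $G$, the coefficient of $t^j$ in $\prod_\zeta G(\zeta t)$ is an integer polynomial in the coefficients of $G$ up to degree $j$. Hence every $E_k$ lies in $\Lambda$, and $E(t^m)\equiv\prod_\zeta g(\zeta t)$ modulo $(p,t^{q+1})$. As $me\le q$, this says that
\begin{equation}\label{eq-congruence}
1+E_1T+\cdots+E_eT^e\equiv\prod_{i=1}^e\bigl(1-(-r_i)^mT\bigr)\pmod p.
\end{equation}

Suppose that $E_1,\dots,E_e$ had a common zero $r\ne0$. By the Nullstellensatz, we could take it to be algebraic. After scaling, its coordinates would be integral at some place above $p$, with at least one of them a unit. This contradicts \eqref{eq-congruence}, so $\nu(f)\le de=N$.

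The same argument applies with any smaller $e$. Since $m<d$, these are the only cases required by Proposition~\ref{prop-count}, so $I^{(d)}_{m,n}$ has degree $\brac{N-1}{m-1}_d$. The inequality $m<d$ also shows that $\Delta$ is the $m$th dilate of a standard simplex, whose normalized volume is $m^{e-1}$.

Finally, suppose that $p\nmid e$. Take a zero of $I^{(d)}_{m,n}$, which is algebraic, and scale its roots $r_i$ as above. By \eqref{eq-congruence}, the residues of the $(-r_i)^m$ are the roots of a polynomial $X^e-c$ with $c\ne0$. They are therefore nonzero and distinct. By \eqref{eq-congruence} again, the Jacobian determinant of $E_1,\dots,E_e$ with respect to the $r_i$ is congruent to
\[\pm m^e\prod_ir_i^{m-1}\prod_{i<j}(r_i^m-r_j^m),\]
so it is nonzero. By homogeneity it is also nonzero at the original point, and by the chain rule so is the Jacobian with respect to $g_1,\dots,g_e$. For $k<e$, Euler's relation gives $\sum_jjg_j\,\partial E_k/\partial g_j=0$. As in the proof of Theorem~\ref{thm-main}(b), we conclude that $(\partial E_k/\partial g_j)_{1\le j,k<e}$ is invertible. So the zero is simple.
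\end{proof}

\section{Concluding remarks}

Sturmfels's conjecture remains open in general for $m,n\ge3$, and so does the unconditional Eulerian count. Our dynamical argument depends on the fact that, when there are two small roots, one of them and their product determine the other. This is what produces a rational self-map of $\PP^1$. For $m\ge3$, the same relation determines only the product of the remaining $m-1$ roots, and we have found no replacement for Fatou's theorem. It would already be interesting to improve Theorem~\ref{thm-bound} to a linear bound for $m=3$.

Liu \cite{Liu} asked for a bijection between the zeros of $I_{m,n}$ and permutations. Theorem~\ref{thm-main} shows that the two sets have the same size when $m=2$, and its proof suggests where to look. If $\nu(f)=N$, then each of the $N$ pairs of immediate basins contains exactly one critical point of $R$, so $f$ determines a choice of one basin from each pair. Likewise, a circular permutation with two cyclic descents assigns each of its $N$ entries to one of two increasing runs. We expect the choice of basins to determine $f$ up to rescaling $z$, but we have not proved this.

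\end{document}
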